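\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal regularity of factors]{Optimal Regularity of Factors of Projective Actions of Higher Rank Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

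\begin{abstract}
We prove that a $C^r$-action of a higher rank lattice which is a topological factor of the standard action on a flag manifold is $C^r$-conjugate to a standard action, for every $r>1$. This was known for $r$ above a threshold depending on the flag manifold, equal to $n-1$ for full flags in $\R^n$. We also show that the statement fails for $r=1$ on every flag manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group without compact factors, $P$ a parabolic subgroup, and $\Gamma$ a lattice in $G$. This paper concerns the factors of the standard action $\rho_0$ of $\Gamma$ on the flag manifold $F=G/P$. Each parabolic subgroup $Q\supset P$ gives a factor $G/Q$. When $G=\mathrm{SL}_n(\R)$, it is obtained by forgetting some of the subspaces in a flag. For irreducible lattices in groups of real rank at least two there are no other factors. This was proved by Margulis \cite[Ch.~IV]{Margulis} in the measurable category and by Dani \cite{Dani} in the topological category.

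If the factor is a manifold on which $\Gamma$ acts by $C^r$-diffeomorphisms, one may ask whether its identification with $G/Q$ is of class $C^r$. Gorodnik and Spatzier \cite{GS} proved this for $r=\infty$ and $G$ without rank-one factors. They assumed that some element of $\Gamma$ has a differentiable sink in the factor, that is, a fixed point at which all eigenvalues have modulus less than one. Brown, Rodriguez Hertz and Wang \cite{BRHW} removed this assumption and treated $C^r$-actions with
$$
r>r_0=\inf_a\,\max_{\beta,\beta'}\,\frac{\beta(a)}{\beta'(a)}.
$$
Here $\beta,\beta'$ run over the weights of a split Cartan subalgebra on the tangent space of the flag manifold, and $a$ runs over the elements on which all these weights are negative. For $\mathrm{SL}_n(\R)$, the number $r_0$ is the number of proper non-zero subspaces in the flag, and for $\mathrm{Sp}_{2n}(\R)$ acting on $\mathbb{P}^{2n-1}$ it is $2$. For instance, $C^2$-actions on the manifold of full flags in $\R^3$ are not covered. Our aim is to find the exact range of $r$ in which the smooth factor theorem holds.

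We work with the following class of lattices.

\begin{definition}
We call $\Gamma$ a \emph{higher rank lattice} if a finite index subgroup of its image in $\Ad(G)$ is a product of irreducible lattices in groups of real rank at least two.
\end{definition}

This includes all lattices in groups without rank-one factors, as well as lattices such as $\mathrm{SL}_2(\Z[\sqrt2])$. For non-integer $r$, we write $C^r$ for the usual H\"older class, and $C^\omega$ means real analytic. Manifolds are smooth, and real analytic when $r=\omega$.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a higher rank lattice in $G$, and let $r\in(1,\infty]\cup\{\omega\}$. Let $\rho$ be a $C^r$-action of $\Gamma$ on a manifold $M$, and let $\psi:G/P\to M$ be a continuous $\Gamma$-equivariant surjection. Then there are a parabolic subgroup $Q\supset P$ and a $\Gamma$-equivariant $C^r$-diffeomorphism $\phi:G/Q\to M$ such that $\psi=\phi\circ\pi$, where $\pi:G/P\to G/Q$ is the natural map.
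\end{theorem}

The condition $r>1$ cannot be weakened to $r\ge1$, even for small perturbations of the standard action which have differentiable sinks.

\begin{theorem}\label{th:C1}
Let $\Gamma$ be any lattice in $G$, and let $P\ne G$. There are $C^1$-actions $\rho$ of $\Gamma$ on $F=G/P$, arbitrarily $C^1$-close to $\rho_0$ on a finite generating set, with the following properties.
\begin{enumerate}
\item[(i)] There is exactly one continuous map $\psi:F\to F$ such that $\psi\circ\rho_0(\gamma)=\rho(\gamma)\circ\psi$ for all $\gamma\in\Gamma$. It is a homeomorphism, and it is not Lipschitz.
\item[(ii)] If $\rho_0(\gamma)x=x$, then $D\rho(\gamma)_{\psi(x)}$ and $D\rho_0(\gamma)_x$ have the same eigenvalues.
\end{enumerate}
\end{theorem}

In particular, the classification of $C^r$-actions, $r>1$, of lattices in $\mathrm{SL}_n(\R)$ in dimension $n-1$ up to $C^r$-conjugacy \cite[Theorem~1.1]{BRHW} does not extend to $r=1$. A rank assumption is also needed in Theorem \ref{th:main}, as Teichm\"uller deformations of lattices in $\mathrm{PSL}_2(\R)$ show (see \cite[\S1]{GS}).

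Theorem \ref{th:main} has a consequence for local rigidity.

\begin{corollary}\label{c:local}
Let $G$ have finite centre, let $\Gamma$ be a uniform higher rank lattice, and let $r\in(1,\infty]\cup\{\omega\}$. Every $C^r$-action of $\Gamma$ on $F$ which is sufficiently $C^1$-close to $\rho_0$ on a finite generating set is $C^r$-conjugate to $\rho_0$.
\end{corollary}

Indeed, Kapovich, Kim and Lee \cite{KKL} proved that for a uniform lattice every such action admits an equivariant topological embedding of the standard action. The embedding is onto by invariance of domain, so Theorem \ref{th:main} applies to it. For $r=\infty$, local rigidity goes back to Kanai \cite{Kanai} and to Katok and Spatzier \cite{KS}. For $r>r_0$, it is proved in \cite{BRHW}, where non-uniform lattices and $C^0$-small perturbations are also allowed. By Theorem \ref{th:C1}, the corollary is false for $r=1$.

The bound $r>r_0$ is the regularity required for polynomial normal forms \cite{GK} of a contraction of the whole manifold. We avoid such normal forms. We first show that no Lyapunov exponent of $\rho$ vanishes. For this we identify the coarse stable manifolds with orbits of unipotent subgroups and compare volumes. After that we only need to linearise the slowest direction of a contraction, which is possible for every $r>1$.

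Several ingredients come from earlier work. The Lyapunov exponents of the suspension over the Haar measure are used as in \cite{BRHW0,BRHW}, and the kernel of a root is used as in \cite{KS}. The measures in Lemma \ref{l:jacobian} are given by the classical formula for SRB densities (see \cite{LS}). Lemma \ref{l:volume} is a version of the inequality between entropy and exponents for stationary measures (see \cite{Ledrappier}). The slow component of a conjugacy is also central in \cite{RHW}. Recovering a point from translates of a few smooth projections is the ``marionette'' argument of \cite{GS}.

\subsection*{Organisation of the paper}
Section \ref{s:flag} reduces Theorem \ref{th:main} to the case of a conjugacy and introduces the derivative cocycle. In Section \ref{s:stable} we locate its stable manifolds inside the flag manifold, and in Section \ref{s:zero} we rule out zero exponents. In Section \ref{s:proj} we construct functions which are regular both on $G/Q$ and on $M$. These are combined in Section \ref{s:final} to prove Theorem \ref{th:main}. Section \ref{s:C1}, which is independent of Sections \ref{s:stable}--\ref{s:final}, contains the proof of Theorem \ref{th:C1}.

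\section{Actions on flag manifolds}\label{s:flag}

Until the end of Section \ref{s:final} we work under the assumptions of Theorem \ref{th:main}. The centre of $G$ acts trivially on $F$, so its intersection with $\Gamma$ acts trivially on $M$. Also, the conclusion is unaffected by passing to a finite index subgroup. We may therefore assume that $G=G_1\times\cdots\times G_s$ is centre-free and that $\Gamma=\Gamma_1\times\cdots\times\Gamma_s$, where $\Gamma_i$ is an irreducible lattice in $G_i$ and $G_i$ has real rank at least two.

\subsection{Flag manifolds}
Every lattice acts minimally and proximally on every flag manifold (see \cite[\S8]{Mostow} and \cite[Ch.~VI]{Margulis}). Thus, for any three points $x,x',z$, there are lattice elements $\gamma_n$ with $\gamma_nx\to z$ and $\gamma_nx'\to z$. Dani's theorem \cite{Dani} states that the classes of a closed $\Gamma_i$-invariant equivalence relation on a flag manifold $G_i/P_i$ are the fibres of a map $G_i/P_i\to G_i/Q_i$, where $Q_i\supset P_i$ is parabolic.

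\begin{lemma}
There are a parabolic subgroup $Q\supset P$ and an equivariant homeomorphism $\phi:G/Q\to M$ such that $\psi=\phi\circ\pi$.
\end{lemma}

\begin{proof}
Write $F=\prod G_i/P_i=G_i/P_i\times F_i'$. For $u,v\in G_i/P_i$, put $u\sim_iv$ if $\psi(u,z)=\psi(v,z)$ for all $z\in F_i'$. This is a closed $\Gamma_i$-invariant equivalence relation. If $\psi(x)=\psi(x')$, then minimality and proximality of $\prod_{j\ne i}\Gamma_j$ on $F'_i$ give $x_i\sim_ix_i'$ for every $i$. The converse follows by changing one coordinate at a time. By Dani's theorem, $\psi$ induces a continuous bijection $G/Q\to M$ for some $Q=\prod Q_i$, and this is a homeomorphism by compactness.
\end{proof}

We set $X=G/Q$ and assume that $X$ is not a point. It remains to show that $\phi$ is a $C^r$-diffeomorphism.

Let $\fa$ be a split Cartan subalgebra contained in $\q=\mathrm{Lie}(Q)$, and let $A=\exp(\fa)$. We order the restricted roots so that $\q$ contains the root spaces $\g_\beta$ of all negative roots. Let $\Sigma$ be the set of roots $\beta$ with $\g_\beta\not\subset\q$, and let
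$$
\fv=\bigoplus_{\beta\in\Sigma}\g_\beta,\qquad V=\exp(\fv).
$$
We identify $V$ with the open cell $VQ/Q\subset X$, so that $e$ is the base point of $X$. Then $V$ acts on this cell by left translations and $A$ acts by conjugation. For $a\in\fa$ and $t\in\R$, we write $a^t=\exp(ta)$. In exponential coordinates, $a^{-t}$ multiplies $\g_\beta$ by $e^{-t\beta(a)}$. For $a\in\fa$ and an open ray $\ell\subset\fa^*$, put
$$
V(a)=\exp\Big(\bigoplus_{\beta\in\Sigma,\ \beta(a)>0}\g_\beta\Big),\qquad
\fv_\ell=\bigoplus_{\beta\in\Sigma\cap\ell}\g_\beta,\qquad V_\ell=\exp(\fv_\ell).
$$
The letter $b$ always denotes an element of the open positive Weyl chamber $\fa^+$. Thus $V(b)=V$.

We equip $Y=\Gamma\backslash G$ with the Haar probability measure. By the Howe--Moore theorem \cite[Ch.~2]{Zimmer}, $a^1$ acts ergodically on $Y$ whenever $a\in\fa$ has non-zero projection to each $\mathrm{Lie}(G_i)$. This applies to every $b\in\fa^+$. Since each $G_i$ has rank at least two, the kernel of any root also contains such an element. This gives the following lemma.

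\begin{lemma}\label{l:ergodic}
Let $\beta$ be a root. If a measurable map from $Y$ to a countably separated space is almost everywhere invariant under each element of $\exp(\ker\beta)$, then it is almost everywhere constant.
\end{lemma}

\subsection{The derivative cocycle}\label{ss:cocycle}
Fix a Riemannian metric on $M$, analytic if $r=\omega$, and a left-invariant Riemannian metric $d_G$ on $G$. For $y\in Y$, let $g_y\in G$ be a representative of $y$ closest to $e$, chosen in a Borel way, and put $h(y)=d_G(e,g_y)$. For $p\in G$, define $c(y,p)\in\Gamma$ by $g_{yp}=c(y,p)g_yp$, and set
$$
f_{y,p}=\rho(c(y,p)),\qquad \phi_y(x)=\phi(g_yx),\qquad x_y=\phi_y(e).
$$
Then
\begin{equation}\label{e:cocycle}
f_{y,pp'}=f_{yp,p'}\circ f_{y,p},\qquad f_{y,p}\circ\phi_y=\phi_{yp}\circ p^{-1}.
\end{equation}
In particular, $f_{y,p}(x_y)=x_{yp}$ for $p\in A$.

By \cite{LMR}, the word length $|\gamma|$ on $\Gamma$ is at most $C(1+d_G(e,\gamma))$. Hence $|c(y,p)|\le C(1+h(y)+d_G(e,p))$, and for each finite $k\le r$,
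\begin{equation}\label{e:norm}
\|f_{y,p}^{\pm1}\|_{C^k}\le e^{C_k(1+h(y)+d_G(e,p))}.
\end{equation}
If $r=\omega$, these maps also extend holomorphically, with values in a fixed compact set, to a complex neighbourhood of $M$ whose width is the reciprocal of such a bound.

The Lipschitz function $h$ has an exponential tail (see \cite{KM}). So for each $a\in\fa$ and almost every $y$, we have $h(ya^t)=o(t)$ as $t\to\infty$. We only consider such $y$.

For a compact set $K\subset X$, write $|K|_y=\diam\phi_y(K)$. The map $g_{ya^t}$ is $e^{o(t)}$-Lipschitz on $X$, and $\phi$ is uniformly continuous. Therefore
\begin{equation}\label{e:top}
|a^{-t}K|_{ya^t}\to0\quad\text{as $t\to\infty$, for every compact $K\subset V(a)$.}
\end{equation}

Since $h$ has finite moments of all orders, the multiplicative ergodic theorem for commuting maps (see \cite{BRHW1}) applies to the cocycle $D(f_{y,p})_{x_y}$, $p\in A$. It gives finitely many \emph{exponents} $\chi\in\fa^*$ and a measurable $A$-equivariant splitting
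$$
T_{x_y}M=\bigoplus_\chi E^\chi(y)
$$
such that, for each $a\in\fa$ and almost every $y$, the cocycle along $ya^n$ is Lyapunov regular with exponent $\chi(a)$ on $E^\chi(y)$. At this stage the zero functional may be an exponent. We put
$$
E^s_a=\bigoplus_{\chi(a)<0}E^\chi,\qquad E_\ell=\bigoplus_{-\chi\in\ell}E^\chi.
$$

We often use the following consequence of Birkhoff's theorem. Let $a\in\fa$, and let $Y_1\subset Y_2\subset\cdots$ be measurable sets whose union is conull. Then for almost every $y$ there is $j$ such that the integers $n_1<n_2<\cdots$ with $ya^{n_i}\in Y_j$ have positive density. In particular, $n_{i+1}/n_i\to1$. We call the $n_i$ \emph{good times}. Thus any finite collection of positive measurable functions on $Y$ may be assumed bounded above and away from zero at good times.

\section{Contracted sets}\label{s:stable}

In this section we show that each space $E_\ell$ is tangent to a stable disc lying in the image of $V_\ell$. Fix $\theta\in(0,1)$ such that $\rho$ is of class $C^{1+\theta}$.

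\begin{definition}
A compact set $K\subset V$ is \emph{$(y,a)$-contracted} if
$$
\diam f_{y,a^t}(\phi_y(K))=|a^{-t}K|_{ya^t}
$$
decays exponentially as $t\to\infty$. It is a \emph{$y$-disc tangent to $E$} if $\phi_y(K)$ is a closed embedded $C^{1+\theta}$-disc in $M$, containing $x_y$ in its interior, with tangent space $E$ at $x_y$.
\end{definition}

Being contracted depends only on the ray of $a$, and by \eqref{e:norm} it is enough to check it at good times. The union of two contracted sets with a common point is contracted.

Suppose that $p\in A$, or that $p\in AV$ and $a\in\fa^+$. Then $p_t=a^{-t}pa^t$ is bounded for $t\ge0$, and
\begin{equation}\label{e:commute}
f_{yp,a^t}\circ f_{y,p}=f_{ya^t,p_t}\circ f_{y,a^t}.
\end{equation}
The maps $f_{ya^t,p_t}^{\pm1}$ have $C^{1+\theta}$-norm $e^{o(t)}$. Hence
\begin{equation}\label{e:equiv}
\text{$K$ is $(y,a)$-contracted}\iff\text{$p^{-1}K$ is $(yp,a)$-contracted.}
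\end{equation}

Let $\mathcal R$ be the finite set of open rays in $\fa^*$ which contain a root from $\Sigma$ or the negative of a non-zero exponent.

\begin{proposition}\label{p:coarse}
Let $\ell\in\mathcal R$ and $b\in\fa^+$. For almost every $y$, there are a $(y,b)$-contracted $y$-disc $L(y)\subset V_\ell$ tangent to $E_\ell(y)$ and a number $\epsilon(y)>0$, both depending measurably on $y$, with the following property. Every connected $(y,b)$-contracted set $K$ with $e\in K\subset V_\ell$ and $|K|_y<\epsilon(y)$ is contained in $L(y)$.
\end{proposition}

We use the stable manifold theorem of Pesin and Ruelle in the following form (see \cite[Theorem~5.1]{Ruelle}, read in exponential charts, and \cite{BP}). Let $a\in\fa$, and let $\lambda<0$ be larger than all the negative numbers $\chi(a)$. There are measurable functions $0<s(y)<S(y)$ such that, for almost every $y$,
$$
W^\lambda(y)=\{z\in M:\ d(z,x_y)<s(y),\ \ d(f_{y,a^n}(z),x_{ya^n})\le S(y)e^{\lambda n}\text{ for all }n\ge0\}
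$$
is an embedded $C^{1+\theta}$-submanifold of dimension $\dim E^s_a$, tangent to $E^s_a(y)$ at $x_y$.

\begin{lemma}\label{l:disc}
Let $a\in\fa$. For almost every $y$, there are a $(y,a)$-contracted $y$-disc $D_a(y)$ tangent to $E^s_a(y)$ and $\epsilon_a(y)>0$ such that $D_a(y)$ contains every connected $(y,a)$-contracted set $K\ni e$ with $|K|_y<\epsilon_a(y)$.
\end{lemma}

\begin{proof}
Choose measurably a small closed disc $D\subset\phi_y(V)$ around $x_y$ in some $W^\lambda(y)$. Put $D_a(y)=\phi_y^{-1}(D)$ and $\epsilon_a(y)=d(x_y,\partial D)$, or $\epsilon_a(y)=1$ if $D$ is a point.

Let $K$ be as in the statement. Then $K\cup D_a(y)$ is contracted, at some rate $e^{-\kappa t}$. Take a rational $\lambda'\in(-\kappa,0)$ larger than all negative $\chi(a)$. At a large good time $n$, the map $f_{y,a^n}$ sends $\phi_y(K)\cup D$ into $W^{\lambda'}(ya^n)$. So $\phi_y(K)\cup D$ lies in a submanifold of the same dimension as $D$. In this submanifold, $D$ is closed and $D\setminus\partial D$ is open. The connected set $\phi_y(K)$ meets $D$ and misses $\partial D$, so it lies in $D$.
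\end{proof}

\begin{lemma}\label{l:compare}
Let $a\in\fa$ and $b\in\fa^+$. For almost every $y$, a connected compact set $K\subset V$ containing $e$ is $(y,a)$-contracted if and only if it is $(y,b)$-contracted and lies in $V(a)$.
\end{lemma}

\begin{proof}
We first prove that, for fixed $a_1,a_2\in\fa$ and almost every $y$,
\begin{equation}\label{e:add}
\text{if $K\subset V(a_2)$ is $(y,a_1)$-contracted, then it is $(y,a_1+a_2)$-contracted.}
\end{equation}
Let $Y_j$ be the set of $y'$ such that $\epsilon_{a_1}(y')\ge1/j$ and $|a_1^{-t}D_{a_1}(y')|_{y'a_1^t}\le je^{-t/j}$ for all $t\ge0$. Consider the good times $n$ with $ya_2^n\in Y_j$. The set $a_2^{-n}K$ is $(ya_2^n,a_1)$-contracted by \eqref{e:equiv}, and its size tends to zero by \eqref{e:top}. So for large good $n$ it lies in $D_{a_1}(ya_2^n)$. Taking $t=n$, we get
$$
|(a_1+a_2)^{-n}K|_{y(a_1+a_2)^n}\le je^{-n/j},
$$
which proves \eqref{e:add}.

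Let $K$ be $(y,a)$-contracted. Along times at which $h(ya^n)$ is bounded, the maps $\phi_{ya^n}^{-1}$ are equicontinuous, so $a^{-n}K$ shrinks to $e$. This forces $K\subset V(a)$. For small $\eta>0$ we have $b-\eta a\in\fa^+$, and \eqref{e:add} with $a_1=\eta a$ and $a_2=b-\eta a$ shows that $K$ is $(y,b)$-contracted.

Conversely, $V(a)\subset V(a-\eta b)$ for small $\eta>0$. So the other implication follows from \eqref{e:add} with $a_1=\eta b$ and $a_2=a-\eta b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coarse}]
By Lemma \ref{l:compare}, $D_{-b}(y)\subset V(-b)=\{e\}$, so no exponent is positive on $b$. This holds for every $b$ in the open set $\fa^+$. Hence every non-zero exponent is negative on $\fa^+$, and all rays in $\mathcal R$ are positive on $b$.

Choose $a_0\in\fa$ such that the ratio $\xi(a_0)/\xi(b)$, for $\xi$ in a ray from $\mathcal R$, takes different values on different rays. Let $u$ be its value on $\ell$. For small $\eta>0$, set
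$$
a_1=(u+\eta)b-a_0,\qquad a_2=a_0-(u-\eta)b.
$$
Every ray in $\mathcal R$ is positive on $a_1$ or on $a_2$, and only $\ell$ is positive on both. Therefore
$$
E^s_{a_1}+E^s_{a_2}=E^s_b,\qquad E^s_{a_1}\cap E^s_{a_2}=E_\ell,\qquad V(a_1)\cap V(a_2)=V_\ell.
$$
By Lemma \ref{l:compare}, the disc $D_{a_i}(y)$ lies in $V(a_i)$ and is $(y,b)$-contracted. By Lemma \ref{l:disc}, it is contained in $D_b(y)$ near $e$. The images of $D_{a_1}(y)$ and $D_{a_2}(y)$ under $\phi_y$ are thus transversal at $x_y$ inside $\phi_y(D_b(y))$. So, near $e$, the intersection $D_{a_1}(y)\cap D_{a_2}(y)$ coincides with a $y$-disc $L(y)\subset V_\ell$ tangent to $E_\ell(y)$.

Finally, a connected $(y,b)$-contracted set $K$ with $e\in K\subset V_\ell$ is contracted by both $a_1$ and $a_2$, by Lemma \ref{l:compare}. If it is small enough, it lies in both discs, and hence in $L(y)$.
\end{proof}

\section{Absence of zero exponents}\label{s:zero}

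The next proposition takes the place of the differentiable sink.

\begin{proposition}\label{p:zero}
Every exponent is a negative multiple of a root in $\Sigma$. For $\ell\in\mathcal R$ and almost every $y$, the set $\phi_y(V_\ell)$ is a $C^{1+\theta}$-submanifold of $M$ tangent to $E_\ell(y)$ at $x_y$.
\end{proposition}

Fix $b\in\fa^+$. Let $B\subset V$ be the exponential of the closed unit ball for an inner product on $\fv$ which makes the root spaces orthogonal. The sets $B_n=b^{-n}B$, $n\in\Z$, decrease to $\{e\}$ as $n\to\infty$ and exhaust $V$ as $n\to-\infty$. The discs $L(y)$ are those of Proposition \ref{p:coarse}.

\begin{lemma}\label{l:group}
For each $\ell\in\mathcal R$, there is a closed connected subgroup $Z_\ell=\exp(\fz_\ell)$ of $V_\ell$, normalised by $A$, such that the following holds for almost every $y$. The disc $L(y)$ is a neighbourhood of $e$ in $Z_\ell$, every compact subset of $Z_\ell$ is $(y,b)$-contracted, and $\phi_y(Z_\ell)$ is a $C^{1+\theta}$-submanifold of $M$.
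\end{lemma}

\begin{proof}
If $V_\ell$ is trivial, there is nothing to prove, so let $\beta\in\Sigma\cap\ell$. Consider the paths in $V_\ell$ which start at $e$ and have $(y,b)$-contracted image. Let $Z(y)$ be the set of their endpoints. Let $K_n(y)$ be the closure of the set of endpoints of those paths which stay in $B_n$.

The compact set $K_n(y)$ depends measurably on $y$. Indeed, the set of $y$ for which it meets a given open set is the projection of a Borel subset of $Y\times C([0,1],V)$. The group $\exp(\ker\beta)$ fixes $V_\ell$ pointwise. So by \eqref{e:equiv} and Lemma \ref{l:ergodic}, $K_n(y)$ is almost everywhere equal to a fixed set $K_n$. Using \eqref{e:equiv} again, we get $K_{n+m}=b^{-m}K_n$. Put $Z=\bigcup_nK_n$. Then $Z(y)\subset Z$ for almost every $y$.

By Proposition \ref{p:coarse}, for almost every $y$ we have $K_j\subset L(y)$ for all large $j$. Hence, given $n$, at a large good time $m$ we have $b^{-m}K_n\subset L(yb^m)$. Thus $K_n$ lies in $b^mL(yb^m)$, which is a $(y,b)$-contracted disc in $V_\ell$ containing $e$. It follows that $K_n\subset Z(y)$, and so $Z(y)=Z$ almost everywhere.

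Concatenating paths and using \eqref{e:equiv}, we see that $Z(yv)=v^{-1}Z(y)$ for $v\in Z(y)$. For a fixed $v\in Z$ and almost every $y$, both $Z(y)$ and $Z(yv)$ equal $Z$. Hence $Z$ is a subgroup. In the same way, it is normalised by $A$. It is path-connected, so it is a connected Lie subgroup by Yamabe's theorem \cite{Yamabe}. Since $V$ is simply connected and nilpotent, $Z$ is closed and equals the exponential of its Lie algebra. We put $Z_\ell=Z$.

Let $k=\dim E_\ell$. Each $K_n$ lies in a topological $k$-disc, so $\dim Z\le k$ by Baire's theorem. On the other hand, $Z$ contains the $k$-disc $L(y)$. By invariance of domain, $L(y)$ is a neighbourhood of $e$ in $Z$. Therefore, for any compact $K\subset Z$, we have $b^{-m}K\subset L(yb^m)$ at all large good times $m$. The last two assertions follow from this and \eqref{e:cocycle}.
\end{proof}

Next we compute the rate at which volume is contracted along $Z_\ell$.

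\begin{lemma}\label{l:jacobian}
For each $\ell\in\mathcal R$,
$$
\sum_{-\chi\in\ell}\chi(b)\dim E^\chi=-\tr(\ad(b)|_{\fz_\ell}).
$$
\end{lemma}

\begin{proof}
We may assume that $Z=Z_\ell$ is non-trivial. Let $\beta\in\Sigma\cap\ell$. For $z\in Z$, let $\tau_y(z)$ be the tangent plane of $\phi_y(Z)$ at $\phi_y(z)$, viewed as a point of the Grassmann bundle of $M$. For $p\in AZ$, let $J_{y,p}(z)>0$ be the Jacobian of $f_{y,p}$ on $\tau_y(z)$.

We claim that for almost every $y$, every compact $K\subset Z$, and every bounded sequence $p_n\in AZ$,
\begin{equation}\label{e:osc}
\text{the oscillation of $\log J_{yb^n,p_n}$ on $b^{-n}K$ decays exponentially.}
\end{equation}
At large good times, $b^{-n}K$ lies in $L(yb^n)$, and the tangent plane of $\phi_{yb^n}(L(yb^n))$ is a $\theta$-H\"older function of the point with a uniform constant. Since $K$ is contracted, the diameter of $\tau_{yb^n}(b^{-n}K)$ decays exponentially along good times.

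The map induced by $\rho(\gamma)$ on the Grassmann bundle is $\theta$-H\"older with constant at most $e^{C(1+|\gamma|)}$. The same is true of the logarithm of the Jacobian of $\rho(\gamma)$ on a plane. Since $n_{i+1}/n_i\to1$, the first fact extends the exponential decay to all $n$. The second fact then gives \eqref{e:osc}.

By \eqref{e:osc} with $p_n=b^1$ and the chain rule, the limit
$$
\kappa_y(z)=\lim_{n\to\infty}\frac{J_{y,b^n}(z)}{J_{y,b^n}(e)}
$$
exists locally uniformly and is positive. Let $\mu_y$ be the pull-back to $Z$ of the Riemannian volume of $\phi_y(Z)$, and let $m_y=\kappa_y\mu_y$. This is a Radon measure on $Z$ which depends measurably on $y$.

Fix $p\in AZ$ and put $p_n=b^{-n}pb^n$. By \eqref{e:commute},
$$
J_{yp,b^n}(p^{-1}z)\,J_{y,p}(z)=J_{yb^n,p_n}(b^{-n}z)\,J_{y,b^n}(z).
$$
Divide this by the same identity at $z=e$, and apply \eqref{e:osc}. We find that $\kappa_{yp}(p^{-1}z)J_{y,p}(z)$ is a constant multiple of $\kappa_y(z)$. By the change of variables formula, $m_{yp}$ is proportional to $(p^{-1})_*m_y$ for almost every $y$.

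Taking $p\in\exp(\ker\beta)$ and using Lemma \ref{l:ergodic}, we see that almost every $m_y$ is proportional to a fixed measure $m$. Then every $p\in AZ$ multiplies $m$ by a scalar, and this scalar is a character of $AZ$. The group $Z$ is generated by exponentials of root vectors, and each of these is a commutator in $AZ$. So $m$ is a Haar measure on $Z$.

Thus $\mu_y=\varrho_ym$, with $\varrho_y$ continuous and positive. Changing variables once more,
$$
J_{y,b^n}(e)=e^{-n\tr(\ad(b)|_{\fz_\ell})}\,\frac{\varrho_{yb^n}(e)}{\varrho_y(e)}.
$$
The last factor is bounded above and below at good times. Since $\tau_y(e)=E_\ell(y)$, comparing the exponential rates of the two sides proves the lemma.
\end{proof}

\begin{lemma}\label{l:volume}
We have $\sum_\chi\chi(b)\dim E^\chi\le-\tr(\ad(b)|_\fv)$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Lambda$, and put $\delta=\tr(\ad(b)|_\fv)$. Let $o_j$ be the oscillation of $\log|\det Df_{yb^j,b^1}|$ on $\phi_{yb^j}(B_j)$. Fix $R>0$. The indices $j$ with $h(yb^j)\le R$ involve only finitely many diffeomorphisms, so $o_j\to0$ along them by \eqref{e:top}. For the other indices, $o_j\le C(1+h(yb^j))$. By Birkhoff's theorem,
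$$
\limsup_{n\to\infty}\frac1n\sum_{j<n}o_j\le C\int_{\{h>R\}}(1+h),
$$
and the right-hand side tends to zero as $R\to\infty$. Since $f_{y,b^n}$ maps $\phi_y(B)$ onto $\phi_{yb^n}(B_n)$, we obtain
\begin{equation}\label{e:vol}
\vol\phi_{yb^n}(B_n)=e^{n\Lambda+o(n)}\quad\text{for almost every $y$.}
\end{equation}

Now choose $R$ such that $Y_0=\{h\le R\}$ has measure at least $3/4$. The elements $g_y$, $y\in Y_0$, lie in a compact set. The map $g\mapsto g^{-1}x$ is a submersion from $G$ to $X$, and $B_n$ has volume $O(e^{-n\delta})$ in $X$. So the set $\{y\in Y_0:x\in g_yB_n\}$ has measure at most $Ce^{-n\delta}$, uniformly in $x\in X$. Integrating over $\phi(x)\in M$ gives
$$
\int_{Y_0}\vol\phi_y(B_n)\,dy\le C'e^{-n\delta}.
$$
By Markov's inequality and invariance of the measure, for each $n$ we have $\vol\phi_{yb^n}(B_n)\le4C'e^{-n\delta}$ on a set of $y$ of measure at least $1/2$. On a set of positive measure this happens for infinitely many $n$. Comparing with \eqref{e:vol}, we get $\Lambda\le-\delta$.
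\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
A zero exponent contributes nothing to the sum in Lemma \ref{l:volume}. So Lemmas \ref{l:jacobian} and \ref{l:volume} give
$$
\sum_{\ell\in\mathcal R}\tr(\ad(b)|_{\fz_\ell})\ge\tr(\ad(b)|_\fv).
$$
Since $\fz_\ell\subset\fv_\ell$ and $\ad(b)$ has positive eigenvalues on $\fv$, this forces $\fz_\ell=\fv_\ell$ for all $\ell$. By Lemma \ref{l:group}, $\phi_y(V_\ell)$ is a submanifold tangent to $E_\ell(y)$. Hence $\sum_\ell\dim E_\ell=\dim\fv=\dim M$, and there is no zero exponent. Also $E_\ell=0$ unless $\ell$ contains a root from $\Sigma$.
\end{proof}

\section{Projection maps}\label{s:proj}

We now construct functions which are regular with respect to both smooth structures.

\begin{proposition}\label{p:function}
Let $\alpha\in\Sigma$ be a simple root, and let $\ell$ be its ray. There are $g\in G$ and a real analytic function $\zeta$ on the open set $gV\subset X$ such that $\zeta\circ\phi^{-1}$ is of class $C^r$, and $\zeta$ is not constant on $gV_\ell$.
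\end{proposition}

Choose $b\in\fa^+$ with $\alpha(b)$ small and $\alpha'(b)=1$ for all other simple roots $\alpha'$. By Proposition \ref{p:zero}, $\lambda=\max_\chi\chi(b)$ is negative. If $\alpha(b)$ is small enough, the maximum is attained by an exponent proportional to $\alpha$ and by no other. Thus
$$
E(y)=\bigoplus_{\chi(b)=\lambda}E^\chi(y)
$$
is a non-zero subspace of $E_\ell(y)$. Let $\Pi_y$ be the projection onto $E(y)$ along the other spaces $E^\chi(y)$. We write
$$
T_n=D(f_{y,b^n})_{x_y},\qquad H_n=\exp_{x_{yb^n}}^{-1}\circ f_{y,b^n}.
$$
By \eqref{e:top}, $H_n$ is defined on any given compact subset of $\phi_y(V)$ for large $n$. The following lemma, proved at the end of the section, linearises the slowest direction.

\begin{lemma}\label{l:koenigs}
There is $\delta>0$ such that, for almost every $y$, there is a $C^r$-map $\xi_y:\phi_y(V)\to E(y)$ with $\xi_y(x_y)=0$, $D(\xi_y)_{x_y}=\Pi_y$, and
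\begin{equation}\label{e:koenigs}
H_n=T_n\xi_y+O(e^{(\lambda-\delta)n})
\end{equation}
uniformly on compact sets.
\end{lemma}

By Lyapunov regularity, $\|T_n^{-1}\Pi_{yb^n}\|=e^{-\lambda n+o(n)}$. So \eqref{e:koenigs} gives
\begin{equation}\label{e:limit}
\xi_y=\lim_{n\to\infty}T_n^{-1}\Pi_{yb^n}H_n.
\end{equation}
In particular, $\xi_y$ is unique and depends measurably on $y$.

\begin{proof}[Proof of Proposition \ref{p:function}]
Let $\mathcal K(y)$ be the space of functions on $V$ which are locally uniform limits of sequences
$$
u_n\circ f_{y,b^n}\circ\phi_y,\qquad\text{where }u_n:M\to\R\text{ and }\|u_n\|_{C^{1+\theta}}\le e^{-\lambda n+o(n)}.
$$
For $p\in AV$ and $p_n=b^{-n}pb^n$, equations \eqref{e:cocycle} and \eqref{e:commute} give
$$
f_{yp,b^n}\circ\phi_{yp}=f_{yb^n,p_n}\circ f_{y,b^n}\circ\phi_y\circ p.
$$
Composing $u_n$ with $f_{yb^n,p_n}^{\pm1}$ changes its norm by a factor at most $e^{o(n)}$. Therefore
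\begin{equation}\label{e:K}
\mathcal K(yp)=\{\zeta\circ p:\ \zeta\in\mathcal K(y)\}\qquad\text{for }p\in AV.
\end{equation}

We claim that, for almost every $y$, the space $\mathcal K(y)$ consists exactly of the affine functions of $\xi_y\circ\phi_y$. Every such function belongs to $\mathcal K(y)$ by \eqref{e:limit}: we make $\exp^{-1}_{x_{yb^n}}$ globally defined by a cut-off at a fixed radius. Conversely, let $u_n$ be as in the definition. On compact sets, $|H_n|\le e^{\lambda n+o(n)}$ by \eqref{e:koenigs}. Taylor's formula at $x_{yb^n}$ gives
$$
u_n\circ f_{y,b^n}=u_n(x_{yb^n})+Du_n(H_n)+O(e^{\theta\lambda n+o(n)})=l_n\circ\xi_y+o(1),
$$
where $l_n=u_n(x_{yb^n})+Du_n\circ T_n$ is an affine function on $E(y)$. The image of $\xi_y$ has non-empty interior. So if the left-hand side converges, then so does $l_n$. This proves the claim. In particular, $\mathcal K(y)$ has dimension $N=\dim E+1$.

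Next we show that the functions in $\mathcal K(y)$ are real analytic. Let $\beta\in\Sigma$ and $w\in\g_\beta$, and consider the space of functions on $\R$
$$
\mathcal K_w(y)=\{t\mapsto\zeta(\exp(tw)):\ \zeta\in\mathcal K(y)\}.
$$
Finite-dimensional subspaces of $C(\R)$ are countably separated by their restrictions to finite sets of rational points. By \eqref{e:K} and Lemma \ref{l:ergodic}, $\mathcal K_w(y)$ is therefore almost everywhere equal to a fixed space $\mathcal K_w$.

Applying \eqref{e:K} with $p\in\exp(\R w)$ and with $p\in\exp(\R b)$, we see that $\mathcal K_w$ is invariant under translations and under positive dilations of $\R$. A finite-dimensional translation-invariant space of continuous functions consists of smooth functions and is preserved by $d/dt$. By dilation invariance, $d/dt$ is conjugate on $\mathcal K_w$ to all its positive multiples, so it is nilpotent. Hence $\mathcal K_w$ consists of polynomials of degree less than $N$.

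By Fubini's theorem, for almost every $y$ we have $\mathcal K_w(yv)=\mathcal K_w$ for almost every $v\in V$. Let $\zeta\in\mathcal K(y)$. By \eqref{e:K}, the function $t\mapsto\zeta(v\exp(tw))$ is a polynomial of degree less than $N$ for almost every $v$, and by continuity for every $v$. Viewing $w$ as a left-invariant vector field on $V$, we have $w^N\zeta=0$ in the sense of distributions.

Let $w_1,\dots,w_d$ be a basis of $\fv$ consisting of root vectors. Then
$$
(w_1^{2N}+\cdots+w_d^{2N})\zeta=0.
$$
This operator is elliptic and has real analytic coefficients, so $\zeta$ is real analytic \cite[Theorem~8.6.1]{Hormander}.

Finally, fix a typical $y$, let $g=g_y$, and let $l$ be a non-zero linear form on $E(y)$. On $gV$, the function $l\circ\xi_y\circ\phi=l\circ\xi_y\circ\phi_y\circ g^{-1}$ is real analytic, and $l\circ\xi_y$ is of class $C^r$. The derivative $l\circ\Pi_y$ of the latter function at $x_y$ does not vanish on $E_\ell(y)$. By Proposition \ref{p:zero}, $E_\ell(y)$ is the tangent space of $\phi(gV_\ell)$. So the function is not constant on $gV_\ell$.
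\end{proof}

We still have to construct the maps $\xi_y$.

\begin{proof}[Proof of Lemma \ref{l:koenigs}]
It suffices to treat finite $r$ and $r=\omega$, because by \eqref{e:limit} the map $\xi_y$ does not depend on $r$. For maps $u$ defined on the unit ball of $T_{x_y}M$, let $\|u\|$ be the $C^r$-norm, normalised so that the identity map has norm one. If $r=\omega$, we use instead the supremum norm of the holomorphic extension to the complex unit ball.

In exponential charts at $x_{yb^j}$ and $x_{yb^{j+1}}$, write $f_{yb^j,b^1}$ as its linear part plus a remainder $R_j$. Put $\Pi_j=\Pi_{yb^j}$ and $T_{n,j}=T_nT_j^{-1}$. Choose $\lambda'<\lambda$ such that $\chi(b)\le\lambda'$ whenever $\chi(b)\neq\lambda$. Let $\nu=\max(\lambda',(1+\theta)\lambda)<\lambda$, and fix $0<\epsilon<(\lambda-\nu)/10$. In particular, $10\epsilon<\theta|\lambda|$.

By Lyapunov regularity, there is a measurable $C=C(y)\ge1$ such that, for $n\ge j\ge0$,
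\begin{equation}\label{e:linear}
\begin{gathered}
\|T_{n,j}\|\le Ce^{\lambda(n-j)+\epsilon n},\qquad
\|T_{n,j}(1-\Pi_j)\|\le Ce^{\lambda'(n-j)+\epsilon n},\\
\|T_{j,n}\Pi_n\|\le Ce^{-\lambda(n-j)+\epsilon n}.
\end{gathered}
\end{equation}
By \eqref{e:norm} and the remark following it, $R_j$ is defined on a ball of radius $e^{-o(j)}$ and has norm $e^{o(j)}$ there. Moreover, $R_j(0)=0$ and $DR_j(0)=0$. After increasing $C$, we therefore have
\begin{equation}\label{e:nonlinear}
\|R_j\circ u\|\le Ce^{\epsilon j}\|u\|^{1+\theta}\quad\text{whenever $u(0)=0$ and $\|u\|\le C^{-1}e^{-\epsilon j}$.}
\end{equation}
Indeed, for finite $r$ we have $D(R_j\circ u)=(DR_j\circ u)\,Du$, and the $C^{r-1}$-norm of $DR_j\circ u$ is at most $e^{o(j)}\|u\|^\theta$. For $r=\omega$, the estimate follows from the Schwarz lemma.

For small $\eta>0$, let $u_n(w)=H_n(\exp_{x_y}(\eta w))$, where $|w|\le1$. Then $\|u_0\|=\eta$ and
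\begin{equation}\label{e:duhamel}
u_n=T_nu_0+\sum_{j<n}T_{n,j+1}R_j\circ u_j.
\end{equation}
We show by induction that $u_n$ is well defined and that $\|u_n\|\le2C\eta e^{(\lambda+\epsilon)n}$. If this holds for $j<n$ and $\eta\le1/(2C^2)$, then \eqref{e:nonlinear} gives
\begin{equation}\label{e:R}
\|R_j\circ u_j\|\le C_1\eta^{1+\theta}e^{((1+\theta)\lambda+3\epsilon)j}.
\end{equation}
By \eqref{e:linear}, the sum in \eqref{e:duhamel} then has norm at most
$$
C_2\,\eta^{1+\theta}e^{(\lambda+\epsilon)n}\sum_{j\ge0}e^{(\theta\lambda+3\epsilon)j},
$$
where $C_1$ and $C_2$ do not depend on $n$ or $\eta$. The series converges, so the induction closes if $\eta=\eta(y)$ is small enough.

Now define
$$
\xi_y(\exp_{x_y}(\eta w))=\Pi_0u_0(w)+\sum_{j\ge0}T_{0,j+1}\Pi_{j+1}R_j(u_j(w)).
$$
By \eqref{e:linear} and \eqref{e:R}, the $j$-th term has norm $O(e^{(\theta\lambda+4\epsilon)j})$. So $\xi_y$ is of class $C^r$ on the $\eta(y)$-ball around $x_y$. It vanishes at $x_y$, and its derivative there is $\Pi_y$. By \eqref{e:duhamel}, the difference $H_n-T_n\xi_y$ equals
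$$
T_n(1-\Pi_0)u_0+\sum_{j<n}T_{n,j+1}(1-\Pi_{j+1})R_j\circ u_j-\sum_{j\ge n}T_{n,j+1}\Pi_{j+1}R_j\circ u_j.
$$
By \eqref{e:linear} and \eqref{e:R}, each of the three parts is $O(e^{(\nu+5\epsilon)n})$. This gives \eqref{e:koenigs} near $x_y$, with $\delta=(\lambda-\nu)/2$.

Finally, let $K\subset V$ be a compact neighbourhood of $e$. By \eqref{e:top}, at a large good time $m$ the set $f_{y,b^m}(\phi_y(K))$ lies in the $\eta(yb^m)$-ball around $x_{yb^m}$. The $C^r$-map $T_m^{-1}\xi_{yb^m}\circ f_{y,b^m}$ then satisfies \eqref{e:koenigs} on $\phi_y(K)$. By \eqref{e:limit}, these maps agree on overlaps, and they extend $\xi_y$ to $\phi_y(V)$.
\end{proof}

\section{Completion of the proof}\label{s:final}

We now show that the functions from Proposition \ref{p:function} and their $\Gamma$-translates provide coordinates on $X$.

\begin{proof}[Proof of Theorem \ref{th:main}]
For $x\in X$, let $\mathcal A_x$ be the space of germs at $x$ of real analytic functions $\zeta$ such that $\zeta\circ\phi^{-1}$ is of class $C^r$. Put
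$$
\mathcal D_x=\bigcap_{\zeta\in\mathcal A_x}\ker D\zeta_x.
$$
The family $\mathcal D$ is $\Gamma$-invariant. The set where $\dim\mathcal D_x$ is smallest is non-empty, open and invariant, so it equals $X$ by minimality. Hence $\mathcal D$ is locally the kernel of the derivative of an analytic submersion. In particular, it is an analytic involutive distribution.

We claim that $\mathcal D$ is $G$-invariant. The formula $\sigma(\Gamma g)=D(g)_e^{-1}\mathcal D_{gQ}$ defines a continuous map from $Y$ to a Grassmannian of $T_eX=\g/\q$, and
$$
\sigma(yb^1)=\Ad(b^{-1})\sigma(y)\qquad\text{for }b\in\fa^+.
$$
The map $\Ad(b^{-1})$ is diagonalisable with positive eigenvalues. So all its orbits in the Grassmannian converge, and its recurrent points are fixed. By Poincar\'e recurrence, $\sigma(yb^1)=\sigma(y)$ almost everywhere. By ergodicity and continuity, $\sigma$ is constant, which proves the claim.

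Since $\mathcal D$ is $G$-invariant and involutive, $\mathcal D_e=\q'/\q$ for a subalgebra $\q'\supset\q$. Suppose that $\q'\ne\q$. By the classification of parabolic subalgebras \cite[Ch.~VII, \S7]{Knapp}, $\q'$ contains $\fv_\ell$ for the ray $\ell$ of some simple root $\alpha\in\Sigma$. Then each of the connected submanifolds $gV_\ell\subset X$ is tangent to $\mathcal D$. So the function given by Proposition \ref{p:function} is constant on $gV_\ell$, which is a contradiction. Therefore $\mathcal D=0$.

It follows that each $x\in X$ has analytic local coordinates belonging to $\mathcal A_x$. This means that $\phi^{-1}$ is of class $C^r$. Its critical set is closed and $\Gamma$-invariant. Since $\phi^{-1}$ is onto and $\dim M=\dim X$, Sard's theorem shows that this set is not all of $M$. By minimality it is empty. The inverse function theorem now shows that $\phi$ is a $C^r$-diffeomorphism.
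\end{proof}

\section{On $C^1$-actions}\label{s:C1}

In this section we prove Theorem \ref{th:C1}. The construction uses the fact that dilations commute with linear maps. We conjugate the action by local dilations along an orbit, with a factor that varies slowly both along the orbit and with the scale.

Fix a finite symmetric generating set $S$ of $\Gamma$, a Riemannian metric on $F$, and a point $x_0\in F$.

\begin{lemma}\label{l:dilate}
Let $\sigma$ be a $C^\infty$-action of $\Gamma$ on $F$, and let $\epsilon>0$. There is a $C^\infty$-diffeomorphism $k$ of $F$, moving each point by less than $\epsilon$, such that $k(x_0)=x_0$, $Dk_{x_0}=2\,\mathrm{Id}$, and $k\sigma(s)k^{-1}$ is $\epsilon$-close to $\sigma(s)$ in the $C^1$-topology for all $s\in S$.
\end{lemma}

\begin{proof}
For $x$ in the $\sigma$-orbit of $x_0$, let $|x|$ be the least word length of an element $\gamma$ with $\sigma(\gamma)x_0=x$. For small $\eta>0$, put
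$$
\tau(x)=\max(0,\,\log2-\eta|x|).
$$
The support $O$ of $\tau$ is finite, and $|\tau(\sigma(s)x)-\tau(x)|\le\eta$ for $s\in S$.

Since $\int_0^1dt/t=\infty$, for each small $\delta>0$ there is a smooth function $\varphi:[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies $|t\varphi'(t)|\le\delta$. In normal coordinates centred at each $x\in O$, define
\begin{equation}\label{e:k}
k(w)=e^{\tau(x)\varphi(|w|)}\,w\qquad\text{for }|w|\le\delta,
\end{equation}
and let $k$ be the identity elsewhere. For small $\delta$, these balls are disjoint and $k$ is a diffeomorphism preserving each of them. Also, $Dk_{x_0}=2\,\mathrm{Id}$ and
$$
Dk_w=e^{\tau(x)\varphi(|w|)}(\mathrm{Id}+O(\delta)).
$$

Fix $s\in S$, and let $O'=O\cup\sigma(s)^{-1}O$. Outside the $C\delta$-neighbourhood of $O'$, where $C$ depends only on $\sigma$, we have $k\sigma(s)k^{-1}=\sigma(s)$.

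Let $x\in O'$ and $x'=\sigma(s)x$. For small $\delta$, formula \eqref{e:k} holds on a fixed neighbourhood of each of $x$ and $x'$, also when $\tau$ vanishes at that point. In normal coordinates at $x$ and $x'$, let $w'=\sigma(s)w$ with $|w|\le C\delta$, and let $T=D\sigma(s)_x$. Then $|w'|$ and $|w|$ are comparable, so $\varphi(|w'|)-\varphi(|w|)=O(\delta)$. Hence
$$
D(k\sigma(s)k^{-1})_{k(w)}=e^{\tau(x')\varphi(|w'|)-\tau(x)\varphi(|w|)}\,(T+O(\delta))=T+O(\eta+\delta),
$$
with constants depending only on $\sigma$. Also $D\sigma(s)_{k(w)}=T+O(\delta)$. It remains to choose first $\eta$ and then $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C1}]
Starting from $\rho_0$ and $\psi_0=\mathrm{id}$, we define
$$
\psi_{n+1}=k_n\psi_n,\qquad\rho_{n+1}=k_n\rho_nk_n^{-1},
$$
where $k_n$ is given by Lemma \ref{l:dilate} for $\sigma=\rho_n$ and $\epsilon=\epsilon_n$. Then $\psi_n(x_0)=x_0$ and $D(\psi_n)_{x_0}=2^n\,\mathrm{Id}$. So we can pick $z_n\neq x_0$ with
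$$
d(\psi_n(z_n),x_0)>2^{n-1}d(z_n,x_0).
$$
We choose each $\epsilon_n$ after $\psi_n$ and $z_n$, and so small that the following hold:
\begin{itemize}
\item for $s\in S$, the maps $\rho_n(s)$ converge in the $C^1$-topology to a map $\rho(s)$ within a prescribed distance of $\rho_0(s)$;
\item the maps $\psi_n$ and $\psi_n^{-1}$ converge uniformly, so that $\psi=\lim\psi_n$ is a homeomorphism;
\item $d(\psi(z_n),x_0)\ge2^{n-1}d(z_n,x_0)$ for all $n$.
\end{itemize}
Since $S$ is symmetric, $\rho=\psi\rho_0\psi^{-1}$ is an action by $C^1$-diffeomorphisms. Since $\psi(x_0)=x_0$, the map $\psi$ is not Lipschitz.

If $\psi'$ is another continuous equivariant map, then $\psi^{-1}\psi'$ commutes with $\rho_0$. Applying proximality to a point and its image, we see that $\psi^{-1}\psi'$ has a fixed point. By minimality it is the identity. This proves (i).

If $\rho_0(\gamma)x=x$, then the linear maps $D\rho_n(\gamma)_{\psi_n(x)}$ are conjugate to $D\rho_0(\gamma)_x$ and converge to $D\rho(\gamma)_{\psi(x)}$. So all of them have the same characteristic polynomial, which proves (ii).
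\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} L. Barreira and Ya. Pesin, Nonuniform hyperbolicity. Encyclopedia of Mathematics and its Applications, 115. Cambridge University Press, 2007.

\bibitem{BRHW0} A. Brown, F. Rodriguez Hertz and Z. Wang, Invariant measures and measurable projective factors for actions of higher-rank lattices on manifolds. Ann. of Math. (2) 196 (2022), 941--981.

\bibitem{BRHW1} A. Brown, F. Rodriguez Hertz and Z. Wang, Smooth ergodic theory of $\Z^d$-actions. J. Mod. Dyn. 19 (2023), 455--540.

\bibitem{BRHW} A. Brown, F. Rodriguez Hertz and Z. Wang, Boundary actions by higher-rank lattices: classification and embedding in low dimensions, local rigidity, smooth factors. arXiv:2405.16202.

\bibitem{Dani} S. G. Dani, Continuous equivariant images of lattice-actions on boundaries. Ann. of Math. (2) 119 (1984), 111--119.

\bibitem{GS} A. Gorodnik and R. Spatzier, Smooth factors of projective actions of higher-rank lattices and rigidity. Geom. Topol. 22 (2018), 1227--1266; arXiv:1609.07178.

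\bibitem{GK} M. Guysinsky and A. Katok, Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations. Math. Res. Lett. 5 (1998), 149--163.

\bibitem{Hormander} L. H\"ormander, The analysis of linear partial differential operators I. Springer-Verlag, 1983.

\bibitem{Kanai} M. Kanai, A new approach to the rigidity of discrete group actions. Geom. Funct. Anal. 6 (1996), 943--1056.

\bibitem{KKL} M. Kapovich, S. Kim and J. Lee, Structural stability of meandering-hyperbolic group actions. J. Inst. Math. Jussieu 23 (2024); arXiv:1904.06921.

\bibitem{KS} A. Katok and R. Spatzier, Differential rigidity of Anosov actions of higher rank abelian groups and algebraic lattice actions. Proc. Steklov Inst. Math. 216 (1997), 287--314.

\bibitem{KM} D. Kleinbock and G. A. Margulis, Logarithm laws for flows on homogeneous spaces. Invent. Math. 138 (1999), 451--494.

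\bibitem{Knapp} A. W. Knapp, Lie groups beyond an introduction. Second edition. Birkh\"auser, 2002.

\bibitem{Ledrappier} F. Ledrappier, Quelques propri\'et\'es des exposants caract\'eristiques. Lecture Notes in Math. 1097, 305--396. Springer-Verlag, 1984.

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula. Ergodic Theory Dynam. Systems 2 (1982), 203--219.

\bibitem{LMR} A. Lubotzky, S. Mozes and M. S. Raghunathan, The word and Riemannian metrics on lattices of semisimple groups. Inst. Hautes \'Etudes Sci. Publ. Math. 91 (2000), 5--53.

\bibitem{Margulis} G. A. Margulis, Discrete subgroups of semisimple Lie groups. Springer-Verlag, 1991.

\bibitem{Mostow} G. D. Mostow, Strong rigidity of locally symmetric spaces. Annals of Mathematics Studies, 78. Princeton University Press, 1973.

\bibitem{RHW} F. Rodriguez Hertz and Z. Wang, Global rigidity of higher rank abelian Anosov algebraic actions. Invent. Math. 198 (2014), 165--209.

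\bibitem{Ruelle} D. Ruelle, Ergodic theory of differentiable dynamical systems. Inst. Hautes \'Etudes Sci. Publ. Math. 50 (1979), 27--58.

\bibitem{Yamabe} H. Yamabe, On an arcwise connected subgroup of a Lie group. Osaka Math. J. 2 (1950), 13--14.

\bibitem{Zimmer} R. J. Zimmer, Ergodic theory and semisimple groups. Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
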